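\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{conj}[subsubsection]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\wt}{\widetilde}
\nc{\BA}{{\mathbb A}} \nc{\BF}{{\mathbb F}} \nc{\BG}{{\mathbb G}}
\nc{\BQ}{{\mathbb Q}} \nc{\BZ}{{\mathbb Z}}
\nc{\CG}{{\mathcal G}} \nc{\CH}{{\mathcal H}} \nc{\CK}{{\mathcal K}}
\nc{\CL}{{\mathcal L}} \nc{\CN}{{\mathcal N}} \nc{\CO}{{\mathcal O}}
\nc{\CP}{{\mathcal P}} \nc{\CS}{{\mathcal S}} \nc{\CT}{{\mathcal T}}
\nc{\fa}{{\mathfrak a}} \nc{\fb}{{\mathfrak b}}
\nc{\fp}{{\mathfrak p}} \nc{\fq}{{\mathfrak q}}
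\nc{\BD}{\on{BD}} \nc{\Fact}{\on{Fact}} \nc{\FactLine}{\on{FactLine}}
\nc{\Gr}{\on{Gr}} \nc{\Pic}{\on{Pic}} \nc{\Loop}{\on{Loop}}
\nc{\Germ}{\on{Germ}} \nc{\Fib}{\on{Fib}} \nc{\Tot}{\on{Tot}}
\nc{\Res}{\on{Res}} \nc{\Spec}{\on{Spec}}

\begin{document}

\title[Factorizable line bundles for smooth affine group schemes]
{Parameterization of factorizable line bundles \\ for smooth affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The context}

\sssec{}

Let $k$ be an algebraically closed field and $X$ a smooth connected curve over $k$, with function field $F$.
Let $\CG$ be a smooth affine group scheme over $X$, with generic fiber $G$.
Two Picard groupoids are attached to $\CG$. One is the groupoid
$$\BD(\CG):=\on{Maps}_{\on{based}}(B_{\on{Zar}}(\CG),B^2_{\on{Zar}}(\mathbf K_2))$$
of \emph{Brylinski-Deligne data}, i.e., central extensions of $\CG$ by the sheaf $\CK_2$.
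The other is the groupoid $\FactLine(\Gr_\CG)$ of \emph{factorizable line bundles} on the affine Grassmannian of $\CG$
over the Ran space of $X$.

\sssec{}

For a constant reductive group, Gaitsgory \cite{Ga} constructed a functor from the first groupoid to the second,
provided that $\on{char}(k)$ is prime to a certain integer depending on the group. He conjectured that it is an equivalence
(\cite[Conjecture 6.1.2]{Ga}). This is the main theorem of Tao and Zhao \cite{TZ}. Later Zhao \cite[Corollary C]{Zh}
treated all reductive group schemes over $X$, over any ground field and without the coprimality condition.
(Both results need a correction in characteristic $2$, see Proposition \ref{p:counter}(a).)

\medskip

These works rest on the classification of $\BD(\CG)$ by root data given in \cite{BrDe}, and the introduction to \cite{TZ}
asks for a proof that avoids it. They also require every fiber of $\CG$ to be reductive. This excludes the group schemes
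through which level structures enter the theory, such as parahoric group schemes and their congruence subgroups.

\ssec{The main result}

\sssec{}

We impose no condition on the closed fibers of $\CG$, not even connectedness. On the generic fiber we impose the following one.

\medskip

\noindent $(*)$ \emph{The group $G$ is connected and, as an $F$-variety, is birational to a Weil restriction $\Res_{F'/F}(T)$,
where $F'$ is a finite product of finite field extensions of $F$ and $T$ is a torus over $F'$.}

\medskip

Condition $(*)$ holds if $G$ is connected reductive. Indeed, $G$ is then quasi-split (\cite[8.6]{BoSp}), and its big cell is the product
of a torus and an affine space. Hence $(*)$ holds for any extension of a connected reductive group by a split unipotent group,
and for Weil restrictions of such groups along finite extensions, separable or not. In particular,
\emph{in characteristic $0$ it holds for every connected $G$}.

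\begin{thm} \label{t:main}
Let $\CG$ be a smooth affine group scheme over $X$ whose generic fiber satisfies $(*)$.

\smallskip

\noindent{\em(a)} There is a canonical fully faithful map of Picard groupoids
$$\Phi:\BD(\CG)\to \FactLine(\Gr_\CG).$$

\noindent{\em(b)} If $\on{char}(k)\neq 2$, then $\Phi$ is an equivalence.

\smallskip

\noindent{\em(c)} If $\on{char}(k)=2$, the essential image of $\Phi$ consists of the even objects.
It contains the square of every object.
\end{thm}

Evenness is a parity condition on the order of vanishing of the factorization isomorphism when two points collide,
see Sect.~\ref{sss:even}. For reductive $G$ it can be tested on coweights (Proposition \ref{p:parity}).
The proof of the theorem uses neither the classification of \cite{BrDe} nor the equivalences of \cite{TZ,Zh}.

\sssec{}

One would like to have an equivalence for all smooth affine $\CG$ in all characteristics. This is false,
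and none of the three restrictions in Theorem \ref{t:main} can simply be dropped.

\begin{prop} \label{p:counter} \hfill

\noindent{\em(a)} If $\on{char}(k)=2$, the determinant line bundle on $\Gr_{\BG_m}$ is factorizable and is not even.
Thus \cite[Conjecture 6.1.2]{Ga} fails in characteristic $2$.

\smallskip

\noindent{\em(b)} If $\on{char}(k)>0$, there is a smooth affine $\CG$ over $\BA^1$, with connected fibers, for which
the Picard groupoids $\BD(\CG)$ and $\FactLine(\Gr_\CG)$ are not equivalent.

\smallskip

\noindent{\em(c)} For any $k$, they are not equivalent for a suitable finite constant $\CG$ over $\BG_m$.
\end{prop}

We do not claim that $(*)$ is necessary in positive characteristic, see Conjecture \ref{c:unirational}.

\ssec{Structure of the paper}

\sssec{}

The main idea is to forget the group structure. In Sect.~\ref{s:background} we define factorizable line bundles on the loops
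of any map $Y\to W$ of smooth $X$-schemes. We compare them with $\CK_2$-gerbes on $W$ trivialized over $Y$.
Theorem \ref{t:main} follows by descent from the maps $\CG^{n+1}\to\CG^n$. This comparison is a multiplicative analog of the theorem
of Kapranov and Vasserot \cite{KV} on factorizing functions on formal loop spaces.

\sssec{}

In Sect.~\ref{s:construction} we construct the functor. As in \cite{Ga}, the difficulty is to take a residue over a singular base,
and we use Beilinson's idea, recorded there, of passing to the whole $K$-theory spectrum. The construction of \cite[Sect. 3.5]{Ga}
for Artinian bases extends to bases of dimension $1$, and such bases determine maps between line bundles.
No condition on the characteristic arises.

\sssec{}

In Sect.~\ref{s:divisor} we prove the comparison when $Y$ is the complement of a divisor in $W$, by reading off a Gersten cycle
from a factorizable line bundle. In Sect.~\ref{s:tori} we deduce it for open subsets of affine spaces and of tori,
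and in Sect.~\ref{s:general} we prove Theorem \ref{t:main}. Sect.~\ref{s:counter} contains the counterexamples.

\section{Some background and conventions} \label{s:background}

\ssec{Test schemes and $K$-theory}

\sssec{}

All schemes are separated. A \emph{test scheme} is an affine scheme of finite type over $k$. A \emph{local test ring} is the
henselization of a test scheme at a closed point. Isomorphisms of \'etale sheaves of groupoids on test schemes can be checked on the
stalks at local test rings. We write $\Pic(S)$ for the groupoid of line bundles on $S$, and also regard it as a connective spectrum.

\sssec{}

Let $\CK$ be non-connective $K$-theory, which is a Nisnevich sheaf of spectra by \cite{TT}. Let $\CK_{\geq n}$ and $\CK_n$ be its
connective covers and homotopy sheaves for the Nisnevich topology. The symbols $\Gamma$ and $\Gamma_Z$ denote derived sections and
derived sections with supports. We use two standard facts.

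\begin{itemize}
\item[(K1)] On a Noetherian scheme $V$ we have $H^i_Z(V,-)=0$ for $i>\dim(V)$, see \cite[1.2]{KS}.
\item[(K2)] On a smooth $k$-scheme $V$, the Gersten complex computes both the Zariski and the Nisnevich cohomology of $\CK_n$,
with or without supports. In particular, $H^i_Z(V,\CK_n)=0$ for $i>n$. This cohomology is $\BA^1$-invariant. See \cite{Qu,Sh,CTHK}.
\end{itemize}

\ssec{Loops and germs}

\sssec{}

A \emph{pair} $Y/W$ is a map $Y\to W$ of smooth $X$-schemes. In this section we also allow the pair $X/B\CG$, where $B\CG$ is the
classifying algebraic stack. A \emph{loop} in $Y/W$ over a test scheme $S$ is a quadruple $\ell=(V,Z,w,\gamma)$, where
\begin{itemize}
\item $V$ is a scheme \'etale and of finite type over $S\times X$;
\item $Z\subset V$ is a closed subset, finite over $S$;
\item $w:V\to W$ is a map over $X$, and $\gamma:V-Z\to Y$ is a lift of $w$.
\end{itemize}

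A \emph{refinement} $\ell'\to\ell$ is a map $\phi:V'\to V$ over $S\times X$, compatible with $w$ and $\gamma$, such that
$\phi^{-1}(Z)\to Z$ is an isomorphism and $\phi^{-1}(Z)\subset Z'$. These definitions are modeled on Voevodsky's framed correspondences.

\sssec{}

Loops over $S$ and refinements form a symmetric monoidal category under disjoint union. Invert the refinements and sheafify in the
\'etale topology on $S$. We obtain a sheaf of symmetric monoidal groupoids $\Loop(Y/W)$. Set
$$\Fact(Y/W):=\on{Maps}^\otimes(\Loop(Y/W),\Pic).$$
An object of this Picard groupoid is a system of line bundles $\CL(\ell)$, compatible with base change and refinements,
that takes disjoint unions to tensor products.

\sssec{}

Let $A$ be a local test ring and $x\in X(k)$. Let $V_{A,x}$ be the henselization of $\Spec(A)\times X$ at the point $x$ of the special fiber.
Let $V^\circ_{A,x}$ be its localization at the generic point of its special fiber. It is schematically dense in $V_{A,x}$ and
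lies over the generic point of $X$.

\medskip

A \emph{germ} over $A$ is a triple $(x,w,\gamma)$, where $w:V_{A,x}\to W$ is a map over $X$ and $\gamma:V^\circ_{A,x}\to Y$ lifts $w$.
It is \emph{trivial} if $\gamma$ extends (necessarily uniquely) to $V_{A,x}$. Let $\Germ(Y/W)(A)$ be the pointed set
consisting of the non-trivial germs and a base point, which stands for all the trivial ones.

\begin{lem} \label{l:stalk}
The stalk of $\Loop(Y/W)$ at $A$ is the free symmetric monoidal groupoid on the pointed set $\Germ(Y/W)(A)$,
the base point being the unit.
\end{lem}

\begin{proof}
Over $A$, the set $Z$ is a disjoint union of local schemes, and each of them determines a germ. Every germ arises in this way,
because a function on $V_{A,x}$ that is non-zero on the special fiber has zero locus finite over $A$.

Removing from $Z$ the components with trivial germ is a functor, and it receives a natural transformation from the identity.
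The loops without trivial germs that realize a given finite family of germs form a cofiltered category: two of them have a common
refinement, and two maps between them agree near $Z$. The lemma follows.
\end{proof}

\ssec{Formal properties}

For an open $Y'\subset Y$, let $\Loop(Y/W)_{Y'}\subset\Loop(Y/W)$ be the full subsheaf of objects that locally come from $\Loop(Y'/W)$.
Its stalks are generated by the germs for which $\gamma$ lands in $Y'$. Let $\Fact(Y/W)_{Y'}$ be the groupoid of
symmetric monoidal maps from this subsheaf to $\Pic$.

\begin{lem} \label{l:formal} \hfill

\noindent{\em(a)} Let $\wt Y/\wt W\to Y/W$ be a map of pairs such that $\wt Y\to Y$ and $\wt W\to W$ are smooth and surjective.
Suppose that every germ over any $A$ lifts after a finite free extension of $A$. Then
$\Fact(Y/W)\simeq\Tot\Fact(\wt Y^\bullet/\wt W^\bullet)$, where $\bullet$ denotes the \v{C}ech nerve.
In particular, $\Fact(Y/W)$ satisfies Zariski descent in $W$.

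\smallskip

\noindent{\em(b)} We have $\Fact(Y/W)_{Y'}\simeq\Fib\bigl(\Fact(Y'/W)\to\Fact(Y'/Y)\bigr)$.

\smallskip

\noindent{\em(c)} Suppose that finitely many opens $Y_a\subset Y$ cover the fiber of $Y$ over the generic point of $X$. Then
$\Fact(Y/W)\simeq\lim\Fact(Y/W)_{Y'}$, where $Y'$ runs over the intersections of non-empty subfamilies of $\{Y_a\}$.
\end{lem}

\begin{proof}
Each assertion amounts to computing a colimit of the sheaves $\Loop$. The free symmetric monoidal groupoid functor preserves colimits.
So by Lemma \ref{l:stalk} it suffices to compute the homotopy colimit of the pointed sets $\Germ$.

(a) The germs of $\wt Y^\bullet/\wt W^\bullet$ form the \v{C}ech nerve of a map of sets, whose realization is the image of this map.
The same holds for trivial germs, and on those the map is surjective by Hensel's lemma. Hence the colimit of
$\Loop(\wt Y^\bullet/\wt W^\bullet)$ is the full subsheaf of $\Loop(Y/W)$ generated by the liftable germs.
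By assumption, the two have the same fppf sheafification, and $\Pic$ is an fppf sheaf.

(b) The map $\Germ(Y'/Y)\to\Germ(Y'/W)$ is injective. Its image consists of the germs that become trivial in $Y/W$.

(c) Since $V^\circ_{A,x}$ is local, every $\gamma$ lands in some $Y_a$. A pointed set covered by finitely many pointed subsets is the homotopy
colimit of their intersections.
\end{proof}

\ssec{Relation to the affine Grassmannian}

\sssec{}

An $S$-point of $\Gr_\CG$ is a pair $(I,\CP)$, where $I\subset X(S)$ is a finite non-empty set and $\CP$ is a $\CG$-torsor on $S\times X$,
trivialized off the union $Z_I$ of the graphs. If $Z_{I_1}$ and $Z_{I_2}$ are disjoint, two such torsors glue to a torsor $\CP_1\star\CP_2$.
A factorizable line bundle is a line bundle $\CL$ on $\Gr_\CG$ with associative and commutative isomorphisms
$$\CL(I_1\cup I_2,\CP_1\star\CP_2)\simeq\CL(I_1,\CP_1)\otimes\CL(I_2,\CP_2).$$
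A point of $\Gr_\CG$ gives a loop in $X/B\CG$, with $V=S\times X$ and $Z=Z_I$.

\begin{prop} \label{p:Ran}
For any smooth affine $\CG$, the restriction $\Fact(X/B\CG)\to\FactLine(\Gr_\CG)$ is an equivalence.
\end{prop}

The main point is that $\CL(I,\CP)$ does not depend on $I$. This is known, see \cite[Theorem 4.3.9]{Zhu} and \cite{Ta}.
In the presence of factorization it has a short proof, which we include.

\begin{proof}
\emph{Step 1.} Let $\CN_n$ be the restriction of $\CL$ to the unit section over $X^n$. The factorization isomorphism
$\CN_1\boxtimes\CN_1\to\CN_2$ has some order $m$ along the diagonal. Then $\CN_2\boxtimes\CN_1\to\CN_3$ has order $m$ along
$x_1=x_3$ and along $x_2=x_3$. Restricting to $x_1=x_2$ gives $2m=m$, so $m=0$. The resulting isomorphism $\CN_1^{\otimes2}\simeq\CN_1$
trivializes $\CN_1$. Thus $\CL$ has a unique factorizable trivialization on the unit section.

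\smallskip

\emph{Step 2.} Fix $(I,\CP)$ over $S$, and consider on $S\times X^n$ the line bundle
$$\CL(I\cup\{x_1,\dots,x_n\},\CP)\otimes\CL(I,\CP)^{-1}.$$
By Step 1 it is trivialized where all the $x_i$ avoid $Z_I$. This locus is schematically dense, so we get a Cartier divisor $E_n$.
By factorization, $E_2-\on{pr}_1^*E_1-\on{pr}_2^*E_1$ is supported on $Z_I\times_SZ_I$. This subset is locally cut out by a regular sequence
of length $2$, so the difference vanishes. Restricting to the diagonal gives $E_1=2E_1$, whence $E_1=0$.

We obtain isomorphisms $\iota_x:\CL(I,\CP)\to\CL(I\cup\{x\},\CP)$ for all $x\in X(S)$. They commute with each other and with
factorization, and $\iota_x\circ\iota_x=\iota_x$. Indeed, for the universal $x$ these identities hold on a schematically dense open subset.
In particular, $\iota_x=\on{id}$ if $x\in I$.

\smallskip

\emph{Step 3.} Let $\Gr^{\on{rat}}(S)$ be the set of torsors on $S\times X$ trivialized off an unspecified closed subset finite over $S$.
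Such a subset is fppf locally contained in a union of graphs. By Step 2, $\CL$ descends uniquely to $\Gr^{\on{rat}}$, together with
its factorization isomorphisms.

Hence $\FactLine(\Gr_\CG)=\on{Maps}^\otimes(\mathcal M,\Pic)$, where $\mathcal M(S)$ is the following symmetric monoidal groupoid.
It is generated by objects $[\CP]$ for $\CP\in\Gr^{\on{rat}}(S)$, by an isomorphism of $[\on{triv}]$ with the unit, and by isomorphisms
$[\CP_1\star\CP_2]\simeq[\CP_1]\otimes[\CP_2]$ for torsors trivialized off disjoint subsets. The relations are unitality, associativity
and commutativity.

By Nisnevich gluing, an element of $\Gr^{\on{rat}}(A)$ is uniquely the $\star$-product of non-trivial germs at distinct points of $X$.
So $\mathcal M(A)$ is free on the non-trivial germs. By Lemma \ref{l:stalk}, the map $\mathcal M\to\Loop(X/B\CG)$ is an equivalence on stalks.
\end{proof}

\section{Construction of the functor} \label{s:construction}

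From now on pairs consist of schemes, unless we explicitly write $X/B\CG$. Set
$$\BD(Y/W):=\Omega^\infty\Fib\bigl(\Gamma(W,\CK_2[2])\to\Gamma(Y,\CK_2[2])\bigr).$$
We wish to construct a map $\Phi:\BD(Y/W)\to\Fact(Y/W)$.

\ssec{Bases of dimension at most one}

\sssec{}

A \emph{weak line bundle} on a test scheme $S$ is a system of line bundles, compatible with pullbacks, on all affine $S$-schemes $\Sigma$
that are essentially of finite type and of dimension $\leq1$. Denote their groupoid by $\Pic^w(S)$.

\begin{prop} \label{p:weak}
The functor $\Pic(S)\to\Pic^w(S)$ is fully faithful. Membership in its essential image can be checked on a quasi-finite fppf cover of $S$.
\end{prop}

\begin{proof}
The second assertion follows from the first by descent, since quasi-finite covers preserve the condition $\dim(\Sigma)\leq 1$.

For the first, embed $S$ into $\Spec(P)$, where $P$ is a polynomial ring. Consider pairs $(\fp,\fb)$, where $\fp\subset P$ is a prime
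and $\fb\subset P_\fp$ is a proper ideal with $\dim(P_\fp/\fb)\leq1$. For a finitely generated $P$-module $M$, set
$$\wt M:=\lim_{(\fp,\fb)}\,(M_\fp)^\wedge_\fb,$$
with transition maps for $\fp'\subset\fp$ and $\fb P_{\fp'}\subset\fb'$. If $M$ is a line bundle on $S$, a compatible system of sections over
all $\Sigma$ gives an element of $\wt M$. By Krull's intersection theorem, this element determines the system.
So it suffices to show that $M\to\wt M$ is bijective for all $M$.

This map is injective, and $M\mapsto\wt M$ is left exact. Hence the modules for which it is bijective are closed under submodules and extensions.
For a prime $\fq$, the module $P/\fq$ embeds into a complete intersection $P/\fa$ of which $\fq$ is a minimal prime.
So we may assume that $M=P/\fa$, a Cohen-Macaulay ring.

Let $f\in\wt M$. Its components with $\fb=\fa P_\fp$, at the primes of height $\leq1$ of $M$, are compatible elements of the rings $M_\fp$.
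They come from an element of $M$, which we subtract. We show that all components now vanish, by induction on the height $h\geq2$ of $\fp$ in $M$.
Let $x_1,\dots,x_h$ be a system of parameters of $M_\fp$. The ring $M_\fp/(x_1^n,\dots,x_{h-1}^n)$ is Cohen-Macaulay of dimension $1$.
It embeds into the product of its localizations at its minimal primes, which have height $h-1$ in $M$. So the image of $f$ in it vanishes.
Letting $n\to\infty$, we see that $f$ vanishes in $(M_\fp)^\wedge_\fp$, and this ring contains every $(M_\fp)^\wedge_\fb$.
\end{proof}

\ssec{The residue}

\sssec{}

Let $\dim(\Sigma)\leq1$, let $\pi:V\to\Sigma$ be a smooth relative curve, and let $Z\subset V$ be closed and finite over $\Sigma$.
By (K1), the spectrum $\Gamma_Z(V,\CK_{\geq n})$ is $(n-2)$-connective, and it is $(n-1)$-connective if $\Sigma$ is Artinian.
The direct image of perfect complexes and the graded determinant (see \cite[Appendix]{BhSc}) give a map
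\begin{equation} \label{e:trace}
\Gamma_Z(V,\CK_{\geq2})\to\Pic^\BZ(\Sigma),
\end{equation}
compatible with base change. Its image lies in degree $0$, as one sees by restricting to the residue fields of $\Sigma$.
So it takes values in $\Pic(\Sigma)$.

\sssec{}

Restrict \eqref{e:trace} to $\Gamma_Z(V,\CK_{\geq3})$. The source is now $1$-connective and the target is $1$-truncated. The space of maps between
them is therefore the discrete set of homomorphisms on $\pi_1$. Our homomorphism
$$\pi_1(\Gamma_Z(V,\CK_{\geq3}))\to\CO(\Sigma)^\times$$
becomes trivial on every Artinian quotient of every local ring of $\Sigma$, since there the source vanishes. By Krull's theorem, it is trivial.

Hence \eqref{e:trace} factors, in an essentially unique way, through a map
$$\on{res}:\Gamma_Z(V,\CK_2[2])\to\Pic(\Sigma).$$
By uniqueness, $\on{res}$ is compatible with base change, refinements and disjoint unions.

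\sssec{}

Pulling back $e\in\BD(Y/W)$ along a loop $\ell$ over $S$ gives a point of $\Gamma_Z(V,\CK_2[2])$. Applying $\on{res}$ over all $\Sigma\to S$,
we obtain a weak line bundle $\Phi(e)(\ell)$ on $S$. This construction is functorial in the pair.

We say that $\Phi$ is \emph{defined} for $Y/W$ if all the $\Phi(e)(\ell)$ are line bundles. By Proposition \ref{p:weak}, we then have a map
$$\Phi:\BD(Y/W)\to\Fact(Y/W).$$

\begin{lem} \label{l:smooth}
If $S$ is smooth, then $\Phi(e)(\ell)$ is a line bundle.
\end{lem}

\begin{proof}
By (K2), the spectrum $\Gamma_Z(V,\CK_{\geq3})$ is connective. So the pullback of $e$ lifts to $\Gamma_Z(V,\CK_{\geq2})$.
The determinant of the direct image of such a lift is a line bundle on $S$. By construction, it induces $\Phi(e)(\ell)$.
\end{proof}

\begin{rem} \label{r:Ga}
By \cite[Lemma 3.4.2]{Ga}, this is the line bundle defined via the Gersten complex in \cite[Sect. 2.3]{Ga}.
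Thus, on smooth test schemes, our functor agrees with Gaitsgory's whenever the latter is defined.
\end{rem}

\ssec{Reduction to smooth test schemes}

Call a pair $Y/W$ \emph{linear} if $Y$ is open in a vector bundle over $W$. Rank $0$ is allowed.

\begin{lem} \label{l:lift}
Let $Y/W$ be linear, and let $A'\to A$ be a surjection of local test rings. Every germ over $A$ lifts to $A'$,
and a trivial germ has a trivial lift.
\end{lem}

\begin{proof}
Maps from $V_{A,x}$ to a smooth $X$-scheme lift to $V_{A',x}$, because the latter is henselian. This takes care of $w$ and of trivial germs.
Lift $\gamma$ as a section of the vector bundle. The lift lands in $Y$, because $V^\circ_{A',x}$ is local.
\end{proof}

Take $A'$ to be a henselization of an affine space. Combining Lemmas \ref{l:smooth} and \ref{l:lift} with Proposition \ref{p:weak}, we obtain:

\begin{cor} \label{c:defined}
Suppose that every germ of $Y/W$ comes, after a finite free extension of $A$, from a linear pair mapping to $Y/W$.
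Then $\Phi$ is defined for $Y/W$.
\end{cor}

\sssec{}

Let $\CS$ be a class of loops that is stable under smooth base change, refinements, disjoint unions and summands. Call it \emph{ample} if every finite
family of germs over any $A$ is pulled back from a family of germs of loops in $\CS$, with trivial germs coming from trivial ones.
For a linear pair, the loops over smooth test schemes form an ample class. The next lemma is in the spirit of Mathew's criterion in
\cite[Appendix A]{EHKSY}.

\begin{lem} \label{l:ample}
Let $\CS$ be ample and $\CL\in\Fact(Y/W)$. Let $\sigma$ be a trivialization of $\CL$ on the loops in $\CS$, compatible with refinements,
disjoint unions and all pullbacks within $\CS$. Then $\sigma$ extends uniquely to a trivialization of $\CL$.
\end{lem}

\begin{proof}
Let $g$ be a germ over $A$. Write it as the pullback, along some $A_1\to A$, of a germ $g_1$ from $\CS$. We are forced to define $\sigma(g)$
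as the pullback of $\sigma(g_1)$. Let $(A_2,g_2)$ be another choice.

Adding variables to the $A_i$, we may assume that the maps $A_i\to A$ come from closed embeddings of test schemes.
Then $A_3:=A_1\times_AA_2$ is a local test ring, namely a henselization of their pushout. By flatness over $A_3$, the local rings of functions on
$V_{A_3,x}$ and $V^\circ_{A_3,x}$ are the corresponding fiber products. So $g_1$ and $g_2$ glue to a germ over $A_3$.
This germ is pulled back from a germ $g_4$ from $\CS$. Both $\sigma(g_1)$ and $\sigma(g_2)$ are then pullbacks of $\sigma(g_4)$,
so they agree over $A$.

Thus $\sigma(g)$ is well defined, and it is the tautological trivialization if $g$ is trivial. For a loop $\ell$ over $S$, the product over germs
trivializes $\CL(\ell)$ over each henselization of $S$. \'Etale locally, and up to refinements, $\ell$ is pulled back from some $\ell'\in\CS$,
and all these trivializations are induced by $\sigma(\ell')$. Hence they come from a trivialization over $S$.
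\end{proof}

\section{The complement of a divisor} \label{s:divisor}

In this section $W$ is a smooth $X$-scheme, $D\subset W$ is a reduced divisor with components $D_i$, and $Y=W-D$.
This pair is linear, so $\Phi$ is defined. Up to refinement, a loop is a map $w:V\to W$ such that $\Delta:=w^{-1}(D)$ is finite over $S$.
Then $\Delta$ is also flat over $S$. Fix $\CL\in\Fact(Y/W)$.

\ssec{Frames and parity}

\sssec{}

Zariski locally on $W$, we can choose an \'etale coordinate $z$ on $X$, \'etale coordinates $(y_1,\dots,y_r,z)$ on $W$, and an equation $d$ of $D$.
With such a choice we call $(W,D)$ a \emph{chart}. In this subsection $(W,D)$ is a chart.

Since $V$ matters only up to \'etale neighborhoods, a germ is specified by a point of $W$ and the functions $y\circ w$.
We may deform these functions at will.

\medskip

Let $J^1=W\times\BA^r$ be the scheme of $1$-jets of sections of $W\to X$. A loop defines a map $V\to J^1$, given by $(w,\partial_z(y\circ w))$.
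Consider on $J^1$ the function
$$t:=\partial_zd+\textstyle\sum_a y'_a\cdot\partial_{y_a}d.$$
It pulls back to $\partial_z(d\circ w)$. Let $J\subset J^1|_D$ be the open subset $t\neq0$.

Call $D_i$ \emph{separable} if $D_i\to X$ is generically smooth. On the fiber of $J^1$ over the generic point of $D_i$, the function $t$
is affine-linear and non-zero. It is non-constant exactly when $D_i$ is separable.

\sssec{}

Call a loop \emph{simple} if $\Delta\to S$ is an isomorphism. A simple loop defines a map $S\to J$. Conversely, the formula $y=y_0+y'\cdot(z-z_0)$
defines a simple loop over $J$. Let $\CL_J$ be the value of $\CL$ on it.

Linear interpolation of the functions $y\circ w$ joins any simple loop over $S$ to the pullback of this one, through a simple loop over $S\times\BA^1$.
If $S$ is smooth, then $\Pic(S)\to\Pic(S\times\BA^1)$ is an equivalence. Hence, for simple loops over smooth test schemes,
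$\CL(\ell)$ is functorially the pullback of $\CL_J$.

\sssec{} \label{sss:frame}

A \emph{frame} of $\CL$ is a trivialization $\sigma$ of $\CL_J$ over the preimage of the generic points of $D$. Equivalently, it is a functorial
trivialization of $\CL$ on those simple loops over smooth test schemes that avoid some nowhere dense closed subset of $D$.
So this notion does not depend on the coordinates.

The generic fibers of $J\to D$ are open in affine spaces, so frames exist. Over $D_i$, two frames differ by $f_i\cdot t^{a_i}$, where
$f_i\in k(D_i)^\times$ and $a_i\in\BZ$. We take $a_i=0$ if $D_i$ is not separable.

\medskip

Given a frame $\sigma$, choose a nowhere dense closed subset $C\subset D$ such that:
\begin{itemize}
\item $D-C$ is smooth, and $\sigma$ trivializes $\CL_J$ over it;
\item for each separable $D_i$, some $\partial_{y_a}d$ is invertible along $D_i-C$.
\end{itemize}
Near a separable $D_i-C$ we may thus use coordinates in which $y_1=d$.

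For a loop $\ell$ over a smooth $S$, the frame trivializes $\CL(\ell)$ over the open subset of $S$ where $\Delta$ is \'etale and avoids $C$.
Indeed, there $\ell$ is \'etale locally a disjoint union of simple loops. We denote this trivialization also by $\sigma$.

\sssec{}

Let $D_i$ be separable. A \emph{collision} at $D_i$ is a germ over a regular $A$, centered at a point of $D_i-C$, such that
$$d\circ w=\epsilon\cdot(z-z_1)(z-z_2).$$
Here $\epsilon$ is a unit, $z_1,z_2\in A$ both take the value of $z$ at the center, and $z_1=z_2$ is a regular divisor in $\Spec(A)$.

\begin{lem} \label{l:collision}
The order $m_i$ of $\sigma$ along $z_1=z_2$ does not depend on the collision. Multiplying the frame by $f_i\cdot t^{a_i}$
adds $2a_i$ to $m_i$. If $\on{char}(k)\neq2$, then $m_i$ is even.
\end{lem}

\begin{proof}
Interpolate linearly between the functions $\epsilon,y_2,\dots,y_r$ and their values at the closed point. This gives a family of collisions
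parameterized by $\BA^1$, and the order is locally constant in it. So we may assume that these functions are constant.

Consider the family $y_1=\epsilon\cdot(z-z_1)(z-z_1-u)$, with $\epsilon,y_2,\dots,y_r$ independent of $z$. Its parameters are $\epsilon\in\BG_m$,
a point $(y_2,\dots,y_r,z_1)$ of $D_i-C$, and $u$ near $0$. Our collision is pulled back from it along a map transversal to the divisor $u=0$.
This divisor is irreducible, which proves the first assertion.

The product of the values of $t$ at $z_1$ and $z_2$ is a unit times $(z_1-z_2)^2$. This proves the second.
For the third, use the collision $y_1=(z-z_0)^2-u^2$. It is pulled back from the loop $y_1=(z-z_0)^2-u$ along $u\mapsto u^2$.
\end{proof}

\sssec{} \label{sss:even}

We call $m_i\bmod2$ the \emph{parity} of $\CL$ along $D_i$. It does not depend on the frame. A frame is \emph{normalized} if all $m_i$ vanish.
If all parities are zero, the normalized frames form a torsor under $\bigoplus_ik(D_i)^\times$.

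\medskip

For an arbitrary pair, an object of $\Fact(Y/W)$ is \emph{even} if all its parities vanish after pullback along any map of pairs
$(W'-D')/W'\to Y/W$, where $(W',D')$ is a chart. An object of $\FactLine(\Gr_\CG)\simeq\Fact(X/B\CG)$ is \emph{even} if its pullback to
$\CG/X$ is even.

Evenness is preserved by pullback, and squares are even. If $\on{char}(k)\neq2$, all objects are even.

\ssec{Purity}

Call a pair \emph{good} if $\Phi$ is defined for it, is fully faithful, and has the even objects as its essential image.
By Lemma \ref{l:formal}(a), this can be checked Zariski locally on $W$.

\begin{thm} \label{t:purity}
The pair $(W-D)/W$ is good.
\end{thm}

The proof occupies the rest of this section. We may assume that $(W,D)$ is a chart. Let $\sigma$ be a normalized frame of $\CL$, and let $C$ be as in
Sect.~\ref{sss:frame}.

\sssec{}

Call a loop \emph{generic} if $S$ is smooth and $V\to J^1$ is a smooth map. A germ over a smooth base becomes generic if we add $a+bz$ to $y\circ w$,
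with new parameters $a,b\in\BA^r$. So generic loops form an ample class. For a generic loop, $\Delta\to S$ is generically \'etale,
because $d=t=0$ has codimension $\geq2$ in $J^1$. Thus $\sigma$ is a rational section of $\CL(\ell)$, compatible with pullbacks between generic loops.

\sssec{}

We claim that $\sigma$ has neither zeros nor poles for a generic germ centered in $D_i-C$. If $D_i$ is not separable, then $t$ does not vanish
over $D_i-C$, and the germ is simple.

Suppose that $D_i$ is separable. By Weierstrass preparation, $y_1\circ w=\epsilon\cdot P(z)$ with $P$ monic. Treat the coefficients of $P$
as additional parameters. It suffices to prove the claim for this larger family, and we may do so on the finite flat cover where
$P=\prod_a(z-z_a)$. There $\sigma$ is invertible off the diagonals. At a general point of a diagonal, the loop is the union of a collision and simple loops.
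So the order of $\sigma$ along it is $m_i=0$, and the claim follows.

By Lemma \ref{l:ample}, $\sigma$ extends to a trivialization of $\CL$ on all loops that avoid $C$.

\sssec{}

Let $C_j$ be a component of $C$ of codimension $2$ in $W$. Let $k\{u\}$ be the henselization of $k[u]$ at $0$.
Call a germ over $k\{u\}$ \emph{transversal to} $C_j$ if it is centered at a point of $C_j$ where $C$ is smooth, and $w$ is transversal to $C$ there.
Then $\sigma$ is defined for $u\neq0$. We claim that its order $n_j$ at $u=0$ does not depend on the germ.

Write
$$y\circ w=y_0+au+b(z-z_0)+h(u,z-z_0),$$
where $h$ vanishes to second order. Replace $h$ by $\tau h$, and let $((y_0,z_0),a,b,\tau)$ vary in $C_j\times\BA^{2r+1}$.
Consider the parameters that give a germ transversal to $C_j$; this includes the condition that the arc $u=0$ does not lie in $D$.
They form an open subset, which is irreducible, and the order of $\sigma$ is constant on it. This subset meets $\tau=0$, because the lines through a given
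point sweep out a dense set. The members with $\tau=0$ do not depend on $h$, which proves the claim.

\medskip

Let $Z^2_D$ be the group of cycles of codimension $2$ in $W$ that are supported on $D$. Set
$$n(\CL,\sigma):=\textstyle\sum_jn_j\cdot[C_j]\in Z^2_D.$$
This cycle is unchanged if $C$ is enlarged, and it is additive in $(\CL,\sigma)$.

\begin{lem} \label{l:cycle}
Trivializations of $\CL$ are in bijection with normalized frames $\sigma$ such that $n(\CL,\sigma)=0$.
\end{lem}

\begin{proof}
A trivialization gives such a frame. By Lemma \ref{l:ample}, it remains to show that such a frame has neither zeros nor poles on any generic loop.

Let $H\subset S$ be a prime divisor and $s\in H$ a general closed point. Consider in $J^1$ the jets that lie over singular points of $C$,
lie over components of $C$ of codimension $\geq3$, or are tangent to $C$. They form a subset of codimension $\geq3$.
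So none of them occurs over $s$. It follows that $w^{-1}(C)$ is \'etale over $H$ near $s$.

Restrict the loop to a curve through $s$ transversal to $H$. Each of its germs either avoids $C$ or is transversal to some $C_j$.
So the order of $\sigma$ along $H$ is a sum of numbers $n_j$, and hence vanishes.
\end{proof}

\sssec{}

By (K2), $\BD(Y/W)$ is the Picard groupoid of the complex
$$\textstyle\bigoplus_ik(D_i)^\times\overset{\on{div}}\longrightarrow Z^2_D.$$
A cycle $c$ is trivialized off its support. So $\Phi(c)$ is trivialized on all loops that avoid this support, and it acquires a normalized frame $\sigma_c$.
We need two computations.

\medskip

First, a germ transversal to $C_j$, with closed point $v$, pulls $[C_j]$ back to a generator of $H^2_v(V,\CK_2)\simeq\BZ$.
This generator lifts to $\pm$ the class of the skyscraper at $v$. The determinant of its direct image is $\CO(\pm\{u=0\})$.
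Hence $c\mapsto n(\Phi(c),\sigma_c)$ multiplies each coefficient by a sign, and is an automorphism of $Z^2_D$.

Second, for a simple loop over a field $K$, the residue induces $\pm$ the identity on $H^1_Z(V,\CK_2)=K^\times$.
Hence the isomorphism $\Phi(c)\simeq\Phi(c+\on{div}(f))$ defined by $f=(f_i)$ takes $f^{\pm1}\cdot\sigma_c$ to $\sigma_{c+\on{div}(f)}$.

\sssec{}

By these computations and Lemma \ref{l:cycle}, trivializations of $\Phi(c)$ correspond bijectively to those $f$ for which $c+\on{div}(f)=0$.
So $\Phi$ is fully faithful.

If $\CL$ is even, choose a normalized frame $\sigma$, and choose $c$ with $n(\Phi(c),\sigma_c)=n(\CL,\sigma)$.
Then $\CL\simeq\Phi(c)$ by Lemma \ref{l:cycle}.

Finally, $\Phi(c)$ has a normalized frame. By functoriality, it follows that for \emph{any} pair for which $\Phi$ is defined,
its image consists of even objects. This proves Theorem \ref{t:purity}. \qed

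\section{Open subsets of affine spaces and of tori} \label{s:tori}

In this section $W$ is any smooth $X$-scheme. We consider pairs $Y/W$ with $Y=Y_0\times_XW$.

\ssec{The case of an affine space}

\begin{prop} \label{p:affine}
If $Y_0$ is a non-empty affine open subscheme of a vector bundle over $X$, then $Y/W$ is good.
\end{prop}

\begin{proof}
We may assume that $X$ has a coordinate $z$ and that the vector bundle is trivial, of rank $n$. Set $E:=\BA^n\times W$.
The pair $Y/W$ is linear, so $\Phi$ is defined. The complement of $Y$ in $E$ is a divisor, so $Y/E$ is good.
By $\BA^1$-invariance, $\BD(Y/W)\simeq\BD(Y/E)$. Hence it suffices to show that
$$\Fact(Y/W)\to\Fact(Y/E)$$
is fully faithful.

So let $\CL\in\Fact(Y/W)$ be trivialized on $Y/E$. We must extend this trivialization uniquely. By Lemma \ref{l:ample},
it suffices to do so over smooth test schemes. By Lemma \ref{l:formal}(b), we may regard $\CL$ as an object of $\Fact(E/W)_Y$.

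Let $\ell=(V,Z,w,\gamma)$ be a loop in $Y/W$ over a smooth $S$. Replacing $\gamma$ by
$$\tau\cdot\gamma+a+bz,\qquad \tau\in\BA^1,\quad a,b\in\BA^n,$$
gives a loop in $E/W$ over $S\times\BA^1\times\BA^{2n}$. Let $\Omega$ be the open set of parameters for which each component of the fiber of $V$
that meets $Z$ is generically mapped to $Y$. Then $\CL$ defines a line bundle on $\Omega$.

The complement of $\Omega$ has codimension $\geq2$ in each fiber over $S\times\BA^1$. Indeed, choose two general points on a component.
Evaluation at them identifies the space of pairs $(a,b)$ with $\BA^n\times\BA^n$. If this component is not generically mapped to $Y$,
then both values lie outside $Y$.

Since $S$ is smooth, both $\Pic(\Omega)$ and $\Pic(\Omega|_{\tau=0})$ are therefore equivalent to $\Pic(S)$.
For $\tau=0$ all germs are trivial in $E/W$, so there our line bundle is trivialized. This trivialization extends uniquely to $\Omega$.
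Restricting to $\tau=1$, $a=b=0$, we obtain a trivialization of $\CL(\ell)$. It is the only possible one. By the same uniqueness, it is compatible
with base change, refinements and disjoint unions, and it extends the given trivialization on $Y/E$.
\end{proof}

\ssec{The case of a torus}

\sssec{} \label{sss:toric}

Let $U\subset X$ be a non-empty affine open, $U'\to U$ a finite flat map from a smooth (possibly disconnected) curve, and $\CT$ a torus over $U'$.
Call $Y_0$ \emph{toric} if it is isomorphic to a non-empty affine open subscheme of some $\Res_{U'/U}(\CT)$.

\begin{prop} \label{p:toric}
If $Y_0$ is toric, then $Y/W$ is good.
\end{prop}

Choose a finite \'etale cover $U''\to U'$ that splits $\CT$. The norm gives an exact sequence of tori
$$1\to\CT'\to\wt\CT\to\CT\to1,\qquad\wt\CT:=\Res_{U''/U'}(\CT_{U''}).$$
Let $\wt Y_0$ be the preimage of $Y_0$ in $\Res_{U'/U}(\wt\CT)$. It is an affine open in a vector bundle over $X$,
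and $\wt Y_0\to Y_0$ is smooth and surjective. In particular, $F$-points are dense in $Y_0$. The $n$-th term $\wt Y_0^n$ of the \v{C}ech nerve
is open in $\Res_{U'/U}(\wt\CT\times(\CT')^n)$, so it is again toric.

We will show that both $\Fact$ and $\BD$ satisfy descent along $\wt Y:=\wt Y_0\times_XW\to Y$.

\begin{lem} \label{l:Tsen}
Let $T$ be a torus over $F$. Every $T$-torsor on $V^\circ_{A,x}$ becomes trivial after a finite free extension of $A$.
\end{lem}

\begin{proof}
We adapt the classical argument for fields of dimension $\leq1$. Choose a filtered colimit $A^+$ of finite free local $A$-algebras $A'$, such that every
non-zero finite free $A^+$-algebra has a section. Let $O\subset R$ be the colimits of the rings of functions on $V_{A',x}$ and $V^\circ_{A',x}$.

Let $K$ be the fraction field of the henselization of $X$ at $x$. Let $K'/K$ be a finite Galois extension that splits $T$, with group $\Pi$.
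The ring $R':=R\otimes_KK'$ is defined in the same way as $R$, from a point on a cover of $X$. In particular, it is local.
So we must show that $H^1(\Pi,\Lambda\otimes R'^\times)=0$, where $\Lambda$ is the coweight lattice.

The theorem of Nakayama and Tate (\cite[Ch. IX, Theorems 8 and 9]{Se}) says that a $\Pi$-module for which $\widehat H^0$ and $H^1$ vanish on all subgroups
is cohomologically trivial, as is its tensor product with any lattice. For $R'^\times$, the groups $H^1$ vanish by Hilbert 90.
Replacing $K$ by an intermediate field, we are left to show that the norm $R'^\times\to R^\times$ is surjective.

Let $z$ be a uniformizer of $K$. By Weierstrass preparation, $R^\times$ is generated by $O^\times$ and the elements $z-a$, with $a$ in the maximal ideal of $A^+$.
Let $z'$ be a uniformizer of $K'$, with Eisenstein polynomial $\phi(z,-)$. If $a'\in A^+$ is a root of $\phi(a,-)$, then
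$\on{Nm}(a'-z')=\phi(z,a')$ lies in $(z-a)\cdot O^\times$. So it remains to treat $O^\times$.

Choose an integral $\theta\in K'$ with trace $\delta\neq0$. For $s\in O$ we have
$$\on{Nm}(1+\theta\delta s)=1+\delta^2(s+c_2s^2+\cdots),$$
with integral $c_i\in K$. By Hensel's lemma, $1+z^NO$ consists of norms for some $N$. Modulo $z^N$, the norm on units is a homomorphism of smooth algebraic groups
over $k$. It is surjective on $k$-points by \cite[Ch. X, \S7]{Se}. So it is faithfully flat, and hence surjective on $A^+$-points.
\end{proof}

\begin{lem} \label{l:mot}
We have $\BD(Y/W)\simeq\Tot\BD(\wt Y^\bullet/W)$.
\end{lem}

\begin{proof}
We follow the comparison with motivic cohomology in \cite[Sect. 6]{EKLV} and \cite[Sects. 6.3--6.4]{Ga}. It rests on two facts about
a smooth connected $k$-scheme $M$; see also \cite[Theorem 1.1]{Ka} and \cite{CTHK}.
\begin{itemize}
\item[(M1)] The fiber of $\Gamma(M,\BZ(2))\to\Gamma(M,\CK_2)[-2]$ is $B(k(M))$, where for a field $K$ we set $B(K):=\tau^{\leq1}\Gamma(K,\BZ(2))$.
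The complex $B(K)$ is unchanged by purely transcendental extensions.
\item[(M2)] Let $Q$ be the cone of the map from $\BZ(2)$ to the derived direct image of its \'etale sheafification on the Zariski site.
It lives in degrees $\geq4$. Its $4$-th cohomology sheaf is $\CH^3(\BQ/\BZ(2))$, whose sections inject into its generic stalk.
\end{itemize}

\'Etale cohomology satisfies descent along smooth surjections. So it suffices to show that, for any toric $Y_0$, these maps identify
$$\BD(Y/W)\simeq\Omega^\infty\Fib\bigl(\Gamma_{\on{et}}(W,\BZ(2)[4])\to\Gamma_{\on{et}}(Y,\BZ(2)[4])\bigr).$$

We may assume that $W$ is connected, with function field $K$. The generic fiber of $Y\to W$ becomes rational over a finite Galois extension $K'/K$,
so $B(K')\simeq B(K'\otimes_Kk(Y))$. By (M2), the value of $B$ on a field is $\tau^{\leq1}$ of the homotopy invariants of its value on a finite Galois extension.
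Hence $B(K)\simeq B(k(Y))$, and we may replace $\CK_2[2]$ by $\BZ(2)[4]$ in the definition of $\BD(Y/W)$.

Since $Y_0(F)\neq\emptyset$, the map $Y\to W$ has a rational section. By (M2), the fiber of $\Gamma(W,Q)\to\Gamma(Y,Q)$ therefore lives in degrees $\geq5$.
So we may pass to the \'etale topology.
\end{proof}

\sssec{Proof of Proposition \ref{p:toric}}

Let $X'$ be the normalization of $X$ in $U'$. Then $V^\circ_{A,x}\times_XX'$ is the disjoint union of the $V^\circ_{A,x'}$ for $x'$ over $x$.
Apply Lemma \ref{l:Tsen} to $X'$ and $\CT'$. We see that every germ of $Y/W$ lifts to $\wt Y/W$ after a finite free extension.
So $\Phi$ is defined for toric $Y_0$, by Corollary \ref{c:defined}. By Lemmas \ref{l:formal}(a) and \ref{l:mot}, it is the totalization of the maps $\Phi$
for the pairs $\wt Y^\bullet/W$.

Let $\Psi(Y_0)$ be the fiber of $\Phi$ over the unit object. It is $2$-truncated, and $\Psi(Y_0)\simeq\Tot\Psi(\wt Y_0^\bullet)$.
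The term of degree $0$ is contractible by Proposition \ref{p:affine}. Hence, if $\Psi(Y_0)$ is $j$-truncated for all toric $Y_0$,
then it is $(j-1)$-truncated for all of them. It follows that $\Psi(Y_0)$ is always contractible, i.e., $\Phi$ is fully faithful.

Now let $\CL\in\Fact(Y/W)$ be even. Its pullback to $\wt Y/W$ is $\Phi(e)$ for some $e$. By full faithfulness for the other terms of the nerve,
$e$ inherits a descent datum. It descends by Lemma \ref{l:mot}. \qed

\section{The general case} \label{s:general}

\ssec{Proof of Theorem \ref{t:main}}

\begin{prop} \label{p:group}
Assume $(*)$. For any smooth $X$-scheme $W$, the pair $(\CG\times_XW)/W$ is good.
\end{prop}

\begin{proof}
Spreading out the birational isomorphism in $(*)$, we find a toric open subscheme of $\CG$. In particular, $G(F)$ is dense in $G$.
Translating by elements of $G(F)$, we obtain finitely many toric opens of $\CG$ that cover $G$. Any intersection $Y_0$ of them is again toric.

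Set $Y:=\CG\times_XW$ and $Y':=Y_0\times_XW$. Every germ of $Y/W$ comes from some $Y'/W$, so $\Phi$ is defined.
The pair $Y'/W$ is good by Proposition \ref{p:toric}. Since $Y_0$ is affine and $\CG$ is irreducible, $Y-Y'$ is a divisor.
So $Y'/Y$ is good by Theorem \ref{t:purity}. By definition,
$$\BD(Y/W)\simeq\Fib\bigl(\BD(Y'/W)\to\BD(Y'/Y)\bigr).$$

Compare this with Lemma \ref{l:formal}(b). We see that $\BD(Y/W)\to\Fact(Y/W)_{Y'}$ is fully faithful, and that its image contains the restriction
of every even object of $\Fact(Y/W)$. Now pass to the limit over $Y'$, using Lemma \ref{l:formal}(c).
\end{proof}

\sssec{}

The \v{C}ech nerve of the map of pairs $\CG/X\to X/B\CG$ is $\CG^{\bullet+1}/\CG^\bullet$, where products are taken over $X$.
Every germ lifts along this map, since $\CG$-torsors on $V_{A,x}$ are trivial. By Proposition \ref{p:Ran} and Lemma \ref{l:formal}(a),
$$\FactLine(\Gr_\CG)\simeq\Tot\Fact(\CG^{\bullet+1}/\CG^\bullet).$$

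On the other hand, $\Tot\Gamma(\CG^\bullet,\CK_2)=\Gamma(B_{\on{Zar}}(\CG),\CK_2)$ and $\Tot\Gamma(\CG^{\bullet+1},\CK_2)=\Gamma(X,\CK_2)$. Hence
$$\BD(\CG)\simeq\Tot\BD(\CG^{\bullet+1}/\CG^\bullet).$$

Define $\Phi:\BD(\CG)\to\FactLine(\Gr_\CG)$ as the totalization. By Proposition \ref{p:group}, it is fully faithful, and its essential image consists of the even objects.
In view of Sect.~\ref{sss:even}, this proves Theorem \ref{t:main}. \qed

\ssec{Complements}

\sssec{}

The theorem tells us how to extend a factorizable line bundle across a bad fiber. Write $\FactLine^{\on{ev}}$ for the groupoid of even objects,
and $\on{CExt}(-,\BG_m)$ for that of central extensions by $\BG_m$.

\begin{cor}
Assume $(*)$. For a dense open $U\subset X$, there is a fiber sequence
$$\FactLine^{\on{ev}}(\Gr_\CG)\to\FactLine^{\on{ev}}(\Gr_{\CG|_U})\to\prod_{x\in X-U}\on{CExt}(\CG_x,\BG_m).$$
\end{cor}

\begin{proof}
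The Gersten complex gives fiber sequences
$$\Gamma(\CG^n,\CK_2)\to\Gamma(\CG^n|_U,\CK_2)\to\textstyle\bigoplus_x\Gamma(\CG^n_x,\CK_1),$$
compatible with the face maps, which are flat. Totalize, pass to based sections, and apply Theorem \ref{t:main}.
\end{proof}

On the side of $\CK_2$, the second arrow is the residual extension of \cite[Sect. 12]{BrDe}, and this sequence goes back to \emph{loc.~cit.} and \cite{We}.

\sssec{}

Let $\CL\in\FactLine(\Gr_\CG)$. Let $\lambda:\BG_m\to\CG_{X'}$ be a coweight over a connected \'etale $X$-scheme $X'$.
Consider the torsor $\lambda(\CO(x_1+x_2))$, for $(x_1,x_2)\in X'\times X'$. Let $b(\lambda)$ be the order along the diagonal of the factorization isomorphism
of $\CL$ on this family. For a constant reductive group, $b(\lambda)$ is, up to sign, the value $\kappa(\lambda,\lambda)$ of the bilinear form of \cite{TZ}.

\begin{prop} \label{p:parity}
Let $G$ be connected reductive. Then $\CL$ is even if and only if all the integers $b(\lambda)$ are even.
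\end{prop}

\begin{proof}
Let $(W',D')\to(W,D)$ be a map of charts such that $D'$ is the scheme-theoretic preimage of $D$, and both divisors are irreducible and smooth over $X$.
Pullback along it preserves the parity. Indeed, $J\to D$ is then Zariski locally trivial with fiber $\BG_m\times\BA^{r-1}$.
So we can choose a frame, and $C$, such that $C$ misses a given point in the image of $D'$. Simple loops and collisions in $W'$ remain such in $W$.

Let $O$ be the henselization of $F^{\on{sep}}[y]$ at $0$, and $K$ its fraction field. An element of $G(K)$ spreads out to a map $W-D\to\CG$ for some chart
with $r=1$, and so it has a parity. Restricting to a transversal slice, we see that every parity of $\CL$ arises in this way.
We also see that the parity is constant in families parameterized by $\BA^1$. It is invariant under right multiplication by $G(O)$,
which does not change the map to $X/B\CG$.

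By the Iwasawa decomposition, every element of $G(K)$ lies in $n\cdot\lambda(y)\cdot G(O)$, with $n$ in the unipotent radical of a Borel subgroup.
We can contract $n$ to $1$ along $\BA^1$. The parity of $\lambda(y)$ is $b(\lambda)\bmod2$, as one sees by using a frame pulled back from $X'$.
\end{proof}

\section{Counterexamples and a conjecture} \label{s:counter}

\ssec{Proof of Proposition \ref{p:counter}}

\sssec{Part (a)}

To a line bundle $\CP$ on $S\times X$, trivialized off $Z_I$, attach the relative determinant of $\CP$ and $\CO$.
This line bundle on $\Gr_{\BG_m}$ has associative factorization isomorphisms. They are commutative up to the Koszul sign, which is $1$ in characteristic $2$.
So it is factorizable.

To find $b(1)$, we compute the determinant of
$$\CO/(z-z_1)(z-z_2)\to\CO/(z-z_1)\oplus\CO/(z-z_2).$$
It equals $z_2-z_1$. Thus $b(1)=\pm1$, and our line bundle is not even. Parity is computed on smooth test schemes. So by Remark \ref{r:Ga},
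it is not in the image of Gaitsgory's functor, which for $\BG_m$ is defined in every characteristic.

\begin{rem}
The statements of \cite[Theorem A]{TZ} and \cite[Corollary C]{Zh} do not exclude characteristic $2$. In the proof of \cite[Lemma 1.3]{TZ},
the integer $\kappa(\lambda,\lambda)$ is shown to be even by means of the identity $(-1)^{\kappa(\lambda,\lambda)}=1$ in $k$.
This is the step that requires $\on{char}(k)\neq2$.
\end{rem}

\sssec{Part (b)}

Let $q>2$ be a power of $p=\on{char}(k)$, and let $X=\Spec(k[z])$. Consider the smooth subgroups of $\BG_a^2\times X$
$$\CN:=\{a-a^q=zb^q\},\qquad\CG:=\{a'-z^{q-1}a'^q=b^q\}.$$
The map $\CG\to\CN$ given by $a=za'$ is an isomorphism off $z=0$. The geometric fibers of $\CG$ are isomorphic to $\BG_a$,
while the fiber $\CN_0$ has component group $\BF_q$.

\medskip

Let $K\supset k$ be algebraically closed, $c\in K$, and $z=c+\zeta$. We claim that
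\begin{equation} \label{e:bounded}
\CN(K(\!(\zeta)\!))=\CN(K[\![\zeta]\!]).
\end{equation}
Setting $e:=a+c^{1/q}b$, the equation becomes $e-c^{1/q}b=e^q+\zeta b^q$. Suppose that the larger of the pole orders of $e$ and $b$ is $m>0$.
Then the right-hand side has a pole of order at least $qm-1>m$, which is impossible.

\medskip

In particular, the $k$-points of the fiber of $\Gr_\CG$ at $0$ form the set $\CN(k[\![z]\!])/\CG(k[\![z]\!])=\BF_q$.
For an $S$-point $(I,\CP)$ of $\Gr_\CG$, taking the component at $0$ gives a function $\nu:S(k)\to\BF_q$. We claim that it is locally constant.

We may assume that $S$ is a smooth curve. By \eqref{e:bounded}, the trivialization of the induced $\CN$-torsor extends over the generic points of $Z_I$.
Since the torsor is affine over the smooth surface $S\times X$, it extends to a global section. Over $S\times0$ this torsor maps canonically to $\BF_q$,
because $\CG_0$ is connected. The value of our section under this map is $\nu$, which proves the claim.

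\medskip

For $\alpha\in k^\times$, consider the invertible function on $\Gr_\CG$ equal to $1$ where $\nu=0$, and to $\alpha$ elsewhere.
It is compatible with factorization, since at most one of two disjoint subsets of $X$ contains $0$.
So $k^\times$ embeds into $\pi_1(\FactLine(\Gr_\CG))$. On the other hand, $\pi_1(\BD(\CG))=\on{Hom}(\CG,\CK_2)$ is killed by $p$.

\sssec{Part (c)}

Let $\CG=\BZ/n$ over $X=\BG_m$, where $n>1$ is invertible in $k$. All germs of $X/B\CG$ are trivial, because $V^\circ_{A,x}$ is connected.
So $\FactLine(\Gr_\CG)$ is trivial. If $\omega$ is a primitive $n$-th root of unity, the symbol $\{\omega,z\}$ defines a non-zero homomorphism $\CG\to\CK_2$. \qed

\ssec{The remaining case}

\sssec{}

In the example of part (b), equation \eqref{e:bounded} and a comparison of degrees show that $G(F)$ is finite. So $G$ is not unirational,
whereas all groups satisfying $(*)$ are. This suggests the following statement, which we have not been able to prove.

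\begin{conj} \label{c:unirational}
Theorem \ref{t:main} holds whenever $G$ is connected and unirational over $F$.
\end{conj}

It goes beyond Theorem \ref{t:main} only in positive characteristic, and only for groups whose geometric unipotent radical
does not descend to a split unipotent subgroup over $F$.

\end{document}
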